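\documentclass[twocolumn,nofootinbib,prd,10pt]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\begin{document}

\title{The exact trace of inflation in the local field of a black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the field of a central mass $M$ when the cosmological constant
depends on time and exchanges energy with dust, using the full Einstein
equations. Starting from a stationary inflationary era, every expansion
history with a non-increasing Hubble rate gives a black hole with
non-negative density, regular horizons and no shell crossing. Inflation
leaves two exact traces in this spacetime. If $\Lambda$ tends to a positive
value, the metric returns to the Schwarzschild--de Sitter form with the
initial value of $M^{2}\Lambda$, however large or fast the transition is.
Moreover the component $g_{00}$, known at one instant in an arbitrarily thin
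layer, determines the whole past of $\Lambda(t)$ among piecewise analytic
histories. A future asymptote of $\Lambda$ would require a negative density.
\end{abstract}

\maketitle

\section{Introduction}

Distant Supernovae \citep{Riess,Perlmutter} and the Cosmic Microwave
Background \citep{Planck} indicate that the Universe is entering an era
dominated by a small vacuum energy, while inflation needs a much larger one
at the beginning. The two eras can be joined by letting the cosmological
constant $\Lambda$ depend on time \citep{Overduin}, with the energy lost by
the vacuum going into freely falling dust \citep{Wands}. The same equations
describe mimetic matter with a potential \citep{Chamseddine}.
\citet{Benedetto} asked what the field of a central mass can tell about such
a $\Lambda(t)$. From the $00$ component of the linearized equations, with a
uniform dust, they obtained a Weierstrass function and read its asymptotes
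as a past and a future inflation. As they remark, the approximation fails
when an asymptote is approached.

Black holes in a varying background have been studied in several other ways.
\citet{GKT1,GKT2} followed one between two de Sitter eras, perturbatively,
for a slowly rolling scalar field. Exact metrics for a general expansion
history are known without accretion \citep{McVittie}, and with a regular
horizon if the fluid is anisotropic \citep{Cadoni}. For a uniform pressure,
which is our case, the field equations reduce to an ordinary differential
equation for each shell of matter \citep{Szafron,LyndenBell}. The marginally
bound solutions of \citet{Gao} belong to this class, but in a $\Lambda CDM$
background they have a shrinking inner horizon and an initial naked
singularity. \citet{LyndenBell} found the final mass of a black hole in a
particular closed dust model with constant $\Lambda$. The idea that a massive
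object present during inflation leaves a large imprint appears, in linear
theory, in \citet{Itzhaki}.

Our aim is to answer the question of \citet{Benedetto} with no weak field or
slow roll approximation. We take from the literature the shell equation and
the slicing of the initial era \citep{Charmousis}. The new results are the
global regularity of the solution for an arbitrary history, an exact law for
the final mass, and a proof that the local field determines the past of
$\Lambda(t)$.

\section{The model}

We use the signature $(+,-,-,-)$ and $G=c=1$, and we absorb a factor $8\pi$
in the dust density $\rho$, so that
\begin{equation}
R_{\mu\nu}-\frac{1}{2}g_{\mu\nu}R=\rho\,u_{\mu}u_{\nu}+\Lambda(t)g_{\mu\nu}.
\end{equation}
Here $\Lambda$ is uniform in the rest frame of the dust, which therefore
moves on geodesics, and $t$ is the proper time of the dust. In spherical
symmetry, if $r(t,\chi)$ is the areal radius of the shell $\chi$ and
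$r'\neq0$, the metric is
\begin{equation}
ds^{2}=dt^{2}-\frac{r'^{2}d\chi^{2}}{1-k(\chi)}-r^{2}d\Omega^{2},
\label{ltb}
\end{equation}
and the complete set of field equations is \citep{LyndenBell}
\begin{gather}
2r\ddot r+\dot r^{2}+k=\Lambda(t)r^{2},\label{shell}\\
\rho+\Lambda=\frac{2m'}{r^{2}r'},\qquad 2m=r(\dot r^{2}+k).\label{mass}
\end{gather}
A dot is the time derivative along a shell, a prime is
$\partial/\partial\chi$, and $m$ is the Misner--Sharp mass. From
(\ref{shell}) we have
\begin{equation}
\dot m=\frac{1}{2}\Lambda r^{2}\dot r,\qquad
\ddot r=\frac{1}{2}\Lambda r-\frac{m}{r^{2}}.
\label{work}
\end{equation}

We note first that the dust cannot be uniform around a mass. If
$\rho=\rho(t)\neq0$, then (\ref{mass}) gives
$m=M(t)+(\rho+\Lambda)r^{3}/6$, and the first of (\ref{work}) gives
$\dot r=h(t)r+b(t)/r^{2}$ for some functions $h$ and $b$. The second becomes
\begin{equation}
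(\dot h+h^{2})r+\frac{\dot b-hb}{r^{2}}-\frac{2b^{2}}{r^{5}}
=\frac{2\Lambda-\rho}{6}\,r-\frac{M}{r^{2}},
\label{nogo}
\end{equation}
so that $b=0$ and then $M=0$. Hence we leave $\rho(t,r)$ free.

We describe the history by a Hubble rate $H(t)>0$, with
\begin{equation}
\Lambda=2\dot H+3H^{2},\qquad H=H_{i}\quad\text{for }t\leq0.
\label{history}
\end{equation}
We take $\Lambda$ continuous and piecewise smooth, and we do not restrict its
sign for $t>0$. During the inflationary era $t\leq0$ there is no dust, and
the spacetime is Schwarzschild--de Sitter with $\Lambda_{i}=3H_{i}^{2}$ and a
mass $M_{i}>0$ such that $9M_{i}^{2}\Lambda_{i}<1$. The shells are then test
geodesics, which define the time $t$ and obey
\begin{equation}
\dot r^{2}=\frac{2M_{i}}{r}+H_{i}^{2}r^{2}-k.
\label{geo}
\end{equation}
We require this flow to be stationary (we relax this later), to cover all
$r>0$, and to be ingoing at small $r$ and outgoing at large $r$, as it must be
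for a black hole in an expanding Universe. Stationarity makes $\dot r$ and $k$
functions of $r$ alone, so $\dot r\,dk/dr=0$. Since $\ddot r$ vanishes at only
one radius, $\dot r$ cannot vanish on an interval, and $k$ is constant. Since
$\dot r$ changes sign, the minimum of the right side of (\ref{geo}) is zero,
that is
\begin{equation}
k=3(M_{i}H_{i})^{2/3}=(9M_{i}^{2}\Lambda_{i})^{1/3}<1.
\label{k}
\end{equation}
This is the congruence, regular on both future horizons, used by
\citet{Charmousis} for stealth scalar fields. Its velocity is
$\dot r=V(r,H_{i})$, where for any $H>0$ we define
\begin{equation}
V(r,H)=Hr(1-z)\sqrt{1+2z},\qquad z=\frac{\sqrt{k/3}}{Hr}.
\label{V}
\end{equation}
By direct calculation
\begin{gather}
V^{2}=\frac{2M_{i}H_{i}}{Hr}+H^{2}r^{2}-k,\label{V2}\\
\frac{\partial_{r}V}{H}=\frac{\partial_{H}V}{r}=\psi,\qquad
\psi=\frac{1+z+z^{2}}{\sqrt{1+2z}}>1.\label{psi}
\end{gather}

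To follow the shells for $t>0$ we put $y=r^{3/2}$ and choose as label $\chi$
the value of $y$ at $t=0$. Equation (\ref{shell}) becomes
\begin{equation}
\ddot y=\frac{3}{4}\left(\Lambda y-ky^{-1/3}\right).
\label{y}
\end{equation}
The three rates $P=\dot y'/y'$, $B=3H/2$ and $Q=\dot y/y$ satisfy
\begin{equation}
\left\{
\begin{array}{l}
\dot P+P^{2}=3\Lambda/4+k/(4r^{2}),\\[2pt]
\dot B+B^{2}=3\Lambda/4,\\[2pt]
\dot Q+Q^{2}=3\Lambda/4-3k/(4r^{2}),
\end{array}
\right.
\label{riccati}
\end{equation}
and at $t=0$ we find from (\ref{V})
\begin{equation}
\frac{P}{B}=\frac{1+z}{\sqrt{1+2z}}>1,\quad
\frac{Q}{B}=(1-z)\sqrt{1+2z}<1.
\label{initial}
\end{equation}
Subtracting the equations (\ref{riccati}), we see that $P-B$ and $B-Q$ obey
linear first order equations with positive sources. So
\begin{equation}
Q<B<P
\label{order}
\end{equation}
as long as $y$ and $y'$ are positive. With $a=\exp\int_{0}^{t}H\,dt$, this
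means that $y'/a^{3/2}$ increases and $y/a^{3/2}$ decreases along each shell.
In particular $y'\geq a^{3/2}$ never vanishes, and a solution of (\ref{y}) can
end only with $y\rightarrow0$.

We must check that at each time $t>0$ the surviving shells fill all radii.
Their labels form an open set. For $\chi\rightarrow\infty$ the last term in
the equation for $y/\chi$ has the vanishing coefficient $k\chi^{-4/3}$, and
the ratios (\ref{initial}) tend to one. Therefore
\begin{equation}
y/\chi\rightarrow a^{3/2},\qquad P\rightarrow B,\qquad Q\rightarrow B,
\label{far}
\end{equation}
uniformly on $[0,t]$, and all large labels survive. An interval of surviving
labels has no finite upper end, because $y$ increases with $\chi$ and the
limiting shell would survive too. So the set is a half line
$\chi>\chi_{t}$. If $y(t,\chi)$ stayed above some $\epsilon>0$ for
$\chi\rightarrow\chi_{t}$, the decrease of $y/a^{3/2}$ would give
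$y\geq\epsilon/a(t)^{3/2}$ on all of $[0,t]$, and $\chi_{t}$ would itself be a
surviving label. Hence $y(t,\chi)$ increases from $0$ to $\infty$.

We can then use $r$ as a global coordinate and write
\begin{equation}
ds^{2}=dt^{2}-\frac{[dr-v(t,r)dt]^{2}}{1-k}-r^{2}d\Omega^{2},
\label{metric}
\end{equation}
where $v=\dot r$. \emph{For every history (\ref{history}) the solution exists,
without shell crossing, for all $r>0$.} At fixed $t$ the function $v$ is
analytic in $r$, because (\ref{y}) and its initial data are analytic in $y$
and $\chi$.

In what follows $\partial_{t}$ is taken at fixed $r$. The function
$w(t,y)=\dot y=\frac{3}{2}r^{1/2}v$ has $\partial_{y}w=P>0$ and obeys
\begin{equation}
\partial_{t}w+w\,\partial_{y}w=\frac{3}{4}\left(\Lambda y-ky^{-1/3}\right).
\label{burgers}
\end{equation}
Using $2m=kr+4w^{2}/9$ in (\ref{mass}), and then (\ref{burgers}), we obtain
\begin{equation}
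\rho=\frac{k}{r^{2}}+\frac{4}{3}PQ-\Lambda=-\frac{2}{r}\,\partial_{t}v.
\label{rho}
\end{equation}
By (\ref{far}), at large distance $v/r\rightarrow H$ and
$\rho\rightarrow-2\dot H$, the values of the flat Friedmann model. So
$\dot H\leq0$ is necessary to have $\rho\geq0$.

To show that it is also sufficient, we introduce the expansion $\theta=P+Q$
and the differences $D=\rho+\Lambda-3H^{2}=\rho+2\dot H$ and $E=3H-\theta$.
Equations (\ref{riccati}) and (\ref{rho}) give the energy balance and the
Raychaudhuri equation in the form
\begin{equation}
\left\{
\begin{array}{l}
\dot D+\theta D=-2\dot H E,\\[2pt]
\dot E+\frac{1}{3}(3H+\theta)E=\frac{2}{3}(P-Q)^{2}+\frac{1}{2}D.
\end{array}
\right.
\label{DE}
\end{equation}
At $t=0$ we have $D=0$ and $\theta=3H_{i}(1+z-z^{2})/\sqrt{1+2z}$. This gives
$E>0$, because whenever $1+z-z^{2}$ is positive its square,
$1+2z-z^{2}(1+2z-z^{2})$, is smaller than $1+2z$. Let $\dot H\leq0$. As long as
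$E>0$ the first of (\ref{DE}) gives $D\geq0$, and then the second prevents $E$
from reaching zero. Thus $\rho\geq-2\dot H$ always. \emph{The density is
everywhere non-negative if and only if $H$ does not increase}, and we assume
this from now on.

By (\ref{rho}), $v$ does not increase with time at fixed $r$. To bound it from
below we consider $d=v-V(r,H(t))$ along a shell. From (\ref{shell}),
(\ref{V2}) and (\ref{psi}) we calculate
\begin{equation}
\dot d+\left(H\psi+\frac{v+V}{2r}\right)d=-\dot H\,r\,(\psi-1)\geq0.
\end{equation}
Since $d=0$ initially, we conclude that
\begin{equation}
V(r,H(t))\leq v(t,r)\leq V(r,H_{i}).
\label{bounds}
\end{equation}
As $w$ is monotonic in $y$, it has a finite negative limit at the center,
$w(t,0)=-\frac{3}{2}\sqrt{2M(t)}$, where $M(t)=m(t,0)$ is the central mass.
This mass never decreases, and
\begin{equation}
M_{i}\leq M(t)\leq M_{i}H_{i}/H(t).
\label{Mbounds}
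\end{equation}

From (\ref{order}) we also have $\partial_{r}v=P-Q/3>H$, so $v$ increases from
$-\infty$ to $+\infty$. Then $g_{00}=1-v^{2}/(1-k)$ has exactly two zeros
$r_{b}(t)<r_{c}(t)$. They are the apparent horizons $r=2m$. Both radii are
non-decreasing, and (\ref{metric}) is regular there. Every causal curve has
$dr/dt\leq v+\sqrt{1-k}$. If it starts at $r<r_{b}$, this bound is negative
and can only decrease along the curve, which therefore reaches $r=0$ in a
finite time. So the central object is a black hole.

Suppose now that $H\rightarrow H_{f}>0$ for $t\rightarrow\infty$, and let
$w_{f}=\frac{3}{2}r^{1/2}V(r,H_{f})$. By (\ref{bounds}), $w$ decreases to a
limit $w_{\infty}\geq w_{f}$. We integrate (\ref{burgers}) over
$[t,t+1]\times[y_{1},y_{2}]$ and let $t\rightarrow\infty$. The first term tends
to zero, and the time integral of $\Lambda$ tends to
$\Lambda_{f}=3H_{f}^{2}$ by (\ref{history}). We are left with
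\begin{equation}
\left[w_{\infty}^{2}\right]_{y_{1}}^{y_{2}}
=\frac{3}{2}\int_{y_{1}}^{y_{2}}\!\left(\Lambda_{f}y-ky^{-1/3}\right)dy
=\left[w_{f}^{2}\right]_{y_{1}}^{y_{2}},
\end{equation}
so $w_{\infty}^{2}-w_{f}^{2}$ is a constant. At the zero of $w_{f}$ this
constant is non-negative. At small $y$, where $w_{f}\leq w_{\infty}<0$, it is
non-positive. Hence $|w_{\infty}|=|w_{f}|$ and, both functions being
non-decreasing, $w_{\infty}=w_{f}$. By Dini's theorem the convergence is
uniform on compact intervals of $r>0$. It also holds at the center, because
$w_{f}(0)\leq w(t,0)\leq w(t,y)\rightarrow w_{f}(y)$ for every $y>0$. Reading
the mass from (\ref{V2}), we find that \emph{the metric tends to the
Schwarzschild--de Sitter one with cosmological constant $\Lambda_{f}$ and
mass}
\begin{equation}
M_{f}=\lim_{t\rightarrow\infty}M(t)=M_{i}\,\frac{H_{i}}{H_{f}}.
\label{law}
\end{equation}

This value does not depend on a fine tuning of the initial flow. Let the
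vacuum era last only from $t=-T$ to $t=0$, let $k(\chi)<1$ be arbitrary, and
let $\Lambda\rightarrow\Lambda_{f}$. Consider a dividing shell, that is, a
regular shell whose radius stays bounded and away from zero forever. Suppose
that it starts at $r\leq R_{0}$. We call $\kappa$ its value of $k(\chi)$ and
keep the letter $k$ for the number (\ref{k}). We have $\kappa>0$, since
otherwise (\ref{y}) makes $\ddot y$ larger than a positive constant at late
times.

Let $w^{\kappa}$ be the solution built above with $\kappa$ in place of $k$. By
(\ref{y}) and (\ref{burgers}), along the dividing shell
$\dot y-w^{\kappa}(t,y)$ decays at the rate
$\partial_{y}w^{\kappa}>3H_{f}/2$. Thus
$\dot y-w_{f}^{\kappa}(y)\rightarrow0$. Since $w_{f}^{\kappa}$ is strictly
increasing, the shell would escape or collapse unless $y$ tends to the zero of
this function. So $r\rightarrow\sqrt{\kappa/3}/H_{f}$ and
$\dot r\rightarrow0$, and the enclosed mass obeys
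\begin{equation}
m-\frac{\Lambda r^{3}}{6}\rightarrow\frac{(\kappa/3)^{3/2}}{H_{f}}.
\label{dividing}
\end{equation}
For constant $\Lambda$ this is the criterion of \citet{LyndenBell}.

It remains to estimate $\kappa$. If $\dot r(0)\geq0$ and $r(0)$ is large, then
(\ref{geo}) and the argument leading to (\ref{far}) show, uniformly in
$0<\kappa<1$, that $\dot y>0$ and $r>1/H_{f}$ at a fixed time after which
$\Lambda>H_{f}^{2}$. From then on $\ddot y>0$ and the shell escapes. So a
dividing shell with $\dot r(0)\geq0$ has $r(0)\leq R_{1}$, with $R_{1}$
independent of $T$. In the vacuum era $\ddot r>0$ beyond
$r_{*}=\sqrt{k/3}/H_{i}$. Therefore $r\leq R=\max(R_{0},R_{1},r_{*})$ on the
whole of $[-T,0]$.

On this interval $\dot r^{2}=V^{2}+\epsilon$, with $V=V(r,H_{i})$ and
$\epsilon=k-\kappa$, $|\epsilon|<1$. For $\epsilon>0$ the motion is monotonic.
For $\epsilon<0$ it stays on one side of $r_{*}$ and turns at most once. The
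time spent where $|V|>2$ is at most $2R$. Where $|V|\leq2$, equation
(\ref{psi}) gives $dr=[1+O(|V|)]\,dV/(\sqrt{3}H_{i})$. In both cases, with
$V_{0}^{2}=\max(0,-\epsilon)$,
\begin{equation}
\sqrt{3}H_{i}T\leq2\int_{V_{0}}^{2}\frac{dV}{\sqrt{V^{2}+\epsilon}}+O(1)
=\ln\frac{1}{|\epsilon|}+O(1).
\end{equation}
\emph{After $N=H_{i}T$ e-folds of inflation, the mass (\ref{dividing}) differs
from (\ref{law}) by $O(e^{-\sqrt{3}N})$.} The constant in this estimate depends
only on $M_{i}$, $R_{0}$ and the history $H(t)$.

Finally we return to the solution (\ref{metric}) and ask whether the local
field determines $\Lambda(t)$. We assume that $\Lambda$ is piecewise analytic:
it has finitely many break points in each bounded interval, and each piece
extends analytically beyond its ends. We first show that, for any $t_{1}$, the
function $w$ for $t\leq t_{1}$ is the restriction of a function analytic in $t$
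and $\zeta=\sqrt{r}$ near $(t_{1},0)$.

By (\ref{bounds}) there are positive constants such that
$-C_{2}\leq w\leq-C_{1}$ for small $y$ and $t\leq t_{1}$. We label the shells
by their value $\eta$ of $y$ at a time slightly before $t_{1}$, with no break
point in between. For $y\rightarrow0$ the shell through $(t_{1},y)$ tends to a
shell $\eta_{1}>0$ on which $C_{1}(t_{1}-t)\leq y\leq C_{2}(t_{1}-t)$. With
$\zeta$ as independent variable, (\ref{y}) reads
\begin{equation}
\frac{dt}{d\zeta}=\frac{3\zeta^{2}}{w},\qquad
\frac{dw}{d\zeta}=\frac{9\,[\Lambda(t)\zeta^{5}-k\zeta]}{4w}.
\end{equation}
If $\Lambda$ is continued analytically from the left of $t_{1}$, this system is
analytic along the shell $\eta_{1}$, including $\zeta=0$. Its initial data are
analytic in $\eta$, so $t$ and $w$ are analytic in $(\zeta,\eta)$ near
$(0,\eta_{1})$. Along that shell
$\partial t/\partial\eta=(\partial y/\partial\eta)/|w|\geq1/C_{2}$, because
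$P>0$. The implicit function theorem then allows us to replace $\eta$ with $t$,
which proves the claim.

Writing (\ref{burgers}) as
$\partial_{\zeta}w^{2}=\frac{9}{2}(\Lambda\zeta^{5}-k\zeta)
-6\zeta^{2}\partial_{t}w$, we now obtain the convergent expansion
\begin{equation}
w^{2}=\frac{9}{2}M-\frac{9}{4}k\,\zeta^{2}
+\frac{3\dot M}{\sqrt{2M}}\,\zeta^{3}+O(\zeta^{5}),
\label{series}
\end{equation}
with time derivatives taken from the left. Equivalently,
\begin{equation}
(1-k)g_{00}=1-\frac{2M}{r}-\frac{4\dot M}{3}\sqrt{\frac{r}{2M}}+O(r^{3/2}).
\label{gseries}
\end{equation}

Consider two such solutions, with data $(M_{i},\Lambda)$ and
$(\hat M_{i},\hat\Lambda)$, whose $g_{00}$ agree at a time $t_{0}$ on some
interval of $r$. By analyticity they agree for all $r>0$. The term of $g_{00}$
independent of $r$ in (\ref{gseries}) is $1/(1-k)$, so the two solutions have
the same $k$. They then have the same $v^{2}$ at $t_{0}$ and, since $v$
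increases with $r$, the same $v$.

Let $t_{1}$ be the infimum of the times $\tau\leq t_{0}$ such that
$\Lambda=\hat\Lambda$ on $(\tau,t_{0}]$, and suppose that it is finite. By
uniqueness for (\ref{y}), the shells present at $t_{0}$ have the same motion in
the two solutions back to $t_{1}$. Therefore $w=\hat w$ at $t_{1}$ on a half
line of $y$, and by analyticity for all $y$. Just before $t_{1}$ the difference
$\Delta=\Lambda-\hat\Lambda$ is analytic and not identically zero. Let $n\geq0$
be the order of its first non-vanishing left derivative at $t_{1}$. With
$q=w-\hat w$ and $s=(w+\hat w)/2$, equation (\ref{burgers}) gives
\begin{equation}
\partial_{t}q+\partial_{y}(sq)=\frac{3}{4}\Delta(t)\,y.
\end{equation}
We differentiate repeatedly at $t=t_{1}$, for small $y>0$, and put
$c_{j}=\frac{3}{4}\Delta^{(j)}(t_{1})$. The result is
\begin{equation}
\left\{
\begin{array}{l}
\partial_{t}^{j}q=0\qquad(0\leq j\leq n),\\[2pt]
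\partial_{t}^{n+1}q=c_{n}y,\\[2pt]
\partial_{t}^{n+2}q=-c_{n}\partial_{y}(yw)+c_{n+1}y.
\end{array}
\right.
\end{equation}
Since $y=\zeta^{3}$ and $\partial_{t}s$ is bounded at $\zeta=0$, the Leibniz
rule and (\ref{series}) give
\begin{align}
\partial_{t}^{n+2}(sq)
&=-c_{n}\left(w^{2}+\frac{\zeta}{6}\partial_{\zeta}w^{2}\right)+O(\zeta^{3})
\notag\\
&=-c_{n}\left(\frac{9}{2}M-3k\zeta^{2}\right)+O(\zeta^{3}).
\end{align}
But by (\ref{series}) the function $sq=(w^{2}-\hat w^{2})/2$ has no term in
$\zeta^{2}$ at any time. Hence $kc_{n}=0$, which is impossible because $k>0$ and
$c_{n}\neq0$. So $t_{1}=-\infty$: \emph{the two solutions have the same
$\Lambda(t)$ for all $t\leq t_{0}$ and, by (\ref{k}), the same $M_{i}$.}

\section{Conclusions}

Our first result is the exact field of a central mass in the presence of
$\Lambda(t)$. From (\ref{mass}) and (\ref{metric}),
\begin{equation}
(1-k)g_{00}=1-\frac{2M(t)}{r}-\frac{\Lambda(t)}{3}r^{2}
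-\frac{1}{r}\int_{0}^{r}\rho\,x^{2}dx,
\end{equation}
where the constant factor $1-k$ only fixes the unit of time. For every
non-increasing $H(t)>0$ and every initial mass with
$0<9M_{i}^{2}\Lambda_{i}<1$, the solution is regular for $r>0$, has
$\rho\geq0$ and contains a black hole. Its velocity field lies at all times
between the two explicit profiles (\ref{bounds}).

The exact treatment changes two conclusions of \citet{Benedetto}. First, the
field equations do not select the Weierstrass function, since $H(t)$ is free.
Their differential equation for $\Lambda$ arises from keeping products of
$\Lambda$ with the metric perturbation while dropping quadratic terms of the
same order, and their uniform dust is excluded around a mass by (\ref{nogo}).
Second, in our solutions $\rho\geq0$ implies
$\Lambda\leq3H^{2}\leq\Lambda_{i}$. A future asymptote is therefore possible
only with a negative density.

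Their idea that inflation leaves a local trace is instead confirmed, in two
exact forms. The first is the law (\ref{law}), that is
\begin{equation}
M_{f}^{2}\Lambda_{f}=M_{i}^{2}\Lambda_{i}.
\end{equation}
It holds for transitions of any size and speed. The final geometry is a copy of
the initial one enlarged by the factor $H_{i}/H_{f}$, so the ratio of the two
horizon radii returns to the value it had during inflation. The growth of a
black hole in step with the cosmological horizon was suggested by
\citet{Zeldovich} and has been studied with self-similar solutions
\citep{Carr}. Here it holds between the initial and the final state, without
assuming self-similarity. For a small transition our law gives
$\delta M=-r_{*}^{3}\,\delta\Lambda/6$. The slow roll result of \citet{GKT2}
has $r_{b}^{2}r_{c}^{2}(r_{b}+r_{c})/(r_{b}^{2}+r_{c}^{2})$ in place of
$r_{*}^{3}$. The two agree when the horizons merge, while a small black hole
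gains much more mass from dust than from a canonical scalar field.

The second trace contains the whole history. Among piecewise analytic
histories, $g_{00}$ at one instant on any interval of radii determines
$\Lambda(t)$ at all earlier times, including its inflationary value and the
time at which it began to change. The central mass is essential: without it
$g_{00}=1-H(t)^{2}r^{2}$, which at one instant gives only the present Hubble
rate.

These results concern spherical symmetry, a uniform pressure and a black hole
already present during inflation. They do not apply to black holes formed
later, or to a radiation fluid with pressure gradients. Also, the determination
of $\Lambda(t)$ assumes the stationary initial flow and uses analytic
continuation, so we do not claim that it is stable against errors of
measurement. Within the model no approximation is needed, and the local field
can be followed from inflation to the final de Sitter era.

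\begin{thebibliography}{Lynden-Bell \& Bi\v{c}\'ak(2016)}

\bibitem[Ade et al.(2016)]{Planck} Ade, P.A.R. et al. (Planck Collaboration)
2016 A\&A \textbf{594}, A13

\bibitem[Benedetto et al.(2015)]{Benedetto} Benedetto, E., Feoli, A., \&
Pizza, L. 2015 arXiv:1511.09000

\bibitem[Cadoni et al.(2026)]{Cadoni} Cadoni, M., de Lima, L., Pitzalis, M.,
Rodrigues, D.C., \& Sanna, A.P. 2026 arXiv:2601.03296

\bibitem[Carr et al.(2010)]{Carr} Carr, B.J., Harada, T., \& Maeda, H. 2010
Class. Quantum Grav. \textbf{27}, 183101 (arXiv:1003.3324)

\bibitem[Chamseddine et al.(2014)]{Chamseddine} Chamseddine, A.H., Mukhanov,
V., \& Vikman, A. 2014 JCAP \textbf{06}, 017

\bibitem[Charmousis et al.(2019)]{Charmousis} Charmousis, C., Crisostomi, M.,
Gregory, R., \& Stergioulas, N. 2019 Phys. Rev. \textbf{D100}, 084020
(arXiv:1903.05519)

\bibitem[Gao et al.(2011)]{Gao} Gao, C., Chen, X., Shen, Y.-G., \& Faraoni, V.
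2011 Phys. Rev. \textbf{D84}, 104047 (arXiv:1110.6708)

\bibitem[Gregory et al.(2017)]{GKT1} Gregory, R., Kastor, D., \& Traschen, J.
2017 JHEP \textbf{10}, 118 (arXiv:1707.06586)

\bibitem[Gregory et al.(2018)]{GKT2} Gregory, R., Kastor, D., \& Traschen, J.
2018 Class. Quantum Grav. \textbf{35}, 155008 (arXiv:1804.03462)

\bibitem[Itzhaki(2008)]{Itzhaki} Itzhaki, N. 2008 JHEP \textbf{10}, 061
(arXiv:0807.3216)

\bibitem[Lynden-Bell \& Bi\v{c}\'ak(2016)]{LyndenBell} Lynden-Bell, D., \&
Bi\v{c}\'ak, J. 2016 Class. Quantum Grav. \textbf{33}, 075001
(arXiv:1603.01479)

\bibitem[McVittie(1933)]{McVittie} McVittie, G.C. 1933 MNRAS \textbf{93}, 325

\bibitem[Overduin \& Cooperstock(1998)]{Overduin} Overduin, J.M., \&
Cooperstock, F.I. 1998 Phys. Rev. \textbf{D58}, 043506

\bibitem[Perlmutter et al.(1999)]{Perlmutter} Perlmutter, S. et al. 1999 ApJ
\textbf{517}, 565

\bibitem[Riess et al.(1998)]{Riess} Riess, A.G. et al. 1998 AJ \textbf{116},
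1009

\bibitem[Szafron(1977)]{Szafron} Szafron, D.A. 1977 J. Math. Phys.
\textbf{18}, 1673

\bibitem[Wands et al.(2012)]{Wands} Wands, D., De-Santiago, J., \& Wang, Y.
2012 Class. Quantum Grav. \textbf{29}, 145017

\bibitem[Zel'dovich \& Novikov(1967)]{Zeldovich} Zel'dovich, Ya.B., \&
Novikov, I.D. 1967 Sov. Astron. \textbf{10}, 602

\end{thebibliography}
\end{document}
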